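\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\G{\mathbb G}
\def\T{\mathcal T}
\def\ep{\varepsilon}
\def\st{\operatorname{st}}
\def\ev{\operatorname{ev}}
\def\Lie{\operatorname{Lie}}

\begin{document}

\title[Multiplicative systems and a Hasse principle]{Topological characteristic factors of multiplicative systems and a Hasse principle for partition regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

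\begin{abstract}
We prove that the group $\G=\R_{>0}\times\prod_p\Q_p^\times$ is characteristic for linear patterns in topological actions of the multiplicative group $\Q_{>0}$. Namely, every such system has points whose orbit closures along pairwise independent linear forms are saturated over a dense $G_\delta$ set of fibres. In a minimal system these points are dense. No finite generation is assumed, and the ergodic analogue is false.

From this we deduce the following.
(1) In a totally minimal system every orbit along such forms is dense in the product.
(2) Every finite colouring of $\N$ has a model on $\G$ with the same colours and, outside a null and nowhere dense set, no new linear patterns.
(3) A union of rational subspaces of finite complexity is $r$-regular over $\N$ if and only if its closure is $r$-regular over $\G$.
(4) A bounded family of linear equations in $d\ge3$ variables is partition regular if and only if its closure contains an equation satisfying Rado's condition at every place.
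\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the background and three questions. We then state the results and describe the proofs.

\subsection{Backgrounds}

\subsubsection{Characteristic factors}

Host and Kra \cite{HK} and Ziegler \cite{Z} proved that pro-nilsystems govern ergodic averages along arithmetic progressions. The topological notion of a characteristic factor is due to Glasner \cite{G94}, and asks that an orbit closure be a union of full fibres. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} showed that the maximal pro-nilfactor of a minimal $\Z$-system has this property, after an almost one to one modification. Their theorem has been extended to polynomials \cite{Q} and to finitely generated abelian groups \cite{Al}, and their conjecture on polynomial odd recurrence was proved in \cite{OQY}.

These results concern patterns invariant under translation. Most patterns of Ramsey theory, beginning with Schur's $\{m,n,m+n\}$, are invariant only under dilation. The corresponding systems are actions of $G=(\Q_{>0},\times)$, which we call \emph{multiplicative systems}. The orbits to be understood have the form
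\begin{equation}\label{orbit}
\{(\psi_1(v)x,\ldots,\psi_d(v)x)\},
\end{equation}
where $\psi_1,\ldots,\psi_d$ are pairwise independent linear forms. Such a set is not the orbit of a group.

For rotations, the basic tool is the structure theorem of Frantzikinakis and Host \cite{FH} for multiplicative functions. Frantzikinakis \cite{Fr} treated finitely generated measure preserving actions, and observed that his recurrence and convergence theorems fail for general actions. The difficulty is already visible in the action of $G$ on the dual group of $(\Q,+)$. This action is mixing, and yet $mx+nx=(m+n)x$ for every $x$.

\medskip
\noindent{\bf Question 1:} {\it What is characteristic for the orbits \eqref{orbit} in a general minimal multiplicative system?}

\subsubsection{Colourings and valuations}

Rado \cite{R} proved that $c_1x_1+\cdots+c_dx_d=0$ has a monochromatic solution in every finite colouring of $\N$ exactly when a non-empty set of the coefficients has sum zero. For the other equations he gave colourings defined by $p$-adic expansions. Real and $p$-adic colourings are also the basic examples in later work on the least number of colours \cite{FK,AFG}. In density problems, by contrast, irrational rotations and nilsequences provide further obstructions.

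\medskip
\noindent{\bf Question 2:} {\it If a finite colouring omits some linear patterns, can the omissions always be explained by the completions of $\Q$?}

\subsubsection{Local to global problems}

Many Diophantine sets are unions of infinitely many linear subspaces. Examples are the zero sets of sufficiently isotropic quadratic forms and of linear equations with parameters. Rado's theorem applies to such a set only if one of the subspaces is itself partition regular. For diagonal equations in many variables there is a criterion of Chow, Lindqvist and Prendiville \cite{CLP}, proved with the circle method.

\medskip
\noindent{\bf Question 3:} {\it Is the partition regularity of a union of subspaces determined by its real and $p$-adic limit points?}

\subsection{The main results}

Put
$$\G=\R_{>0}\times\prod_p\Q_p^\times,$$
with the product topology. This is a Polish group, and $G$ is dense in it by weak approximation. A bar over a subset of $G^d$ denotes its closure in $\G^d$. We write $\A$ for the adele ring of $\Q$, and $\Q_\nu$ for the completion at a place $\nu$.

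Let $d\ge2$. A subspace $V\subset\Q^d$ has \emph{finite complexity} if any two coordinates are linearly independent on $V$. We set $V_+=V\cap G^d$. For $q\in\N$ let
$$\Gamma_q=\{k/b:\ k,b\in\N,\ k\equiv b\equiv 1 \pmod q\}.$$
Let $G$ act by homeomorphisms on a compact metric space $X$. It then acts on $X\times\R_{>0}$ by $t(x,s)=(tx,ts)$. We call $x\in X$ \emph{locally minimal} if the orbit closure of $(x,1)$ under $\Gamma_{m!}$ is a minimal set for every $m\in\N$. Given $x$, let
$$X^*=\overline{\{(t,tx):t\in G\}}\subset\G\times X,$$
and let $\pi:X^*\to\G$ be the projection. The following is our answer to Question 1.

\medskip
\noindent{\bf Theorem A:} {\it Every multiplicative system has a locally minimal point, and in a minimal system such points are dense. Let $x$ be locally minimal, let $V\subset\Q^d$ have finite complexity, and let $L_V$ be the closure in $(X^*)^d$ of
$$\big\{\big((t_1,t_1x),\ldots,(t_d,t_dx)\big):\ (t_1,\ldots,t_d)\in V_+\big\}.$$
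Then for all $(a_1,\ldots,a_d)$ in a dense $G_\delta$ subset of $\overline{V_+}$,
$$\pi^{-1}(a_1)\times\cdots\times\pi^{-1}(a_d)\subset L_V .$$}

The same group $\G$ serves for patterns of every complexity. Nilsystems occur in the proof but not in the conclusion.

Call $X$ \emph{totally minimal} if every $\Gamma_q$ acts minimally on $X\times\R_{>0}$. The next result is the multiplicative counterpart of the odd recurrence and density theorems of \cite{GHSWY}.

\medskip
\noindent{\bf Theorem B:} {\it Let $X$ be totally minimal, and let $V\subset\Q^d$ have finite complexity with $V_+\ne\emptyset$. Then $\{(t_1x,\ldots,t_dx):t\in V_+\}$ is dense in $X^d$ for every $x\in X$.}

\medskip
Finite complexity cannot be dropped. The Liouville function defines a totally minimal action on two points, and the pairs $(tx,2tx)$ miss the diagonal.

The remaining results concern arbitrary colourings. The first gives a positive answer to Question 2.

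\medskip
\noindent{\bf Theorem C:} {\it Let $\N=C_1\cup\cdots\cup C_r$. There is a cover of $\G$ by closed sets $K_1,\ldots,K_r$ with the following property. If $V\subset\Q^d$ has finite complexity and does not meet $C_{i_1}\times\cdots\times C_{i_d}$, then $K_{i_1}\times\cdots\times K_{i_d}$ meets $\overline{V_+}$ in a nowhere dense set, and meets $V\otimes\A$ in a Haar null set.}

\medskip
A set $S\subset\G^d$ is \emph{$r$-regular over} $E\subset\G$ if, for every colouring of $E$ with $r$ colours, some point of $S\cap E^d$ has all its coordinates of one colour. It is \emph{partition regular} if this holds for all $r$. The next theorem answers Question 3.

\medskip
\noindent{\bf Theorem D:} {\it Let $S$ be any union of sets $V_+$ with $V\subset\Q^d$ of finite complexity, and let $r\in\N$. Then $S$ is $r$-regular over $\N$ if and only if $\overline S$ is $r$-regular over $\G$.}

\medskip
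This applies, for example, to every non-degenerate quadratic form in at least five variables which vanishes on a rational plane (Corollary \ref{quadric}). It also shows that Rado's columns condition need only be checked place by place, on limits of the subspaces (Corollary \ref{local-rado}).

For single equations we obtain an explicit criterion. Call a set $\mathcal C\subset(\Q^\times)^d$ \emph{bounded} if its closure $\overline{\mathcal C}$ in $\prod_\nu(\Q_\nu^\times)^d$ is compact. This means that at each place the absolute values of the entries are bounded away from $0$ and $\infty$.

\medskip
\noindent{\bf Theorem E:} {\it Let $d\ge3$ and let $\mathcal C\subset(\Q^\times)^d$ be bounded. The following are equivalent.
\begin{enumerate}
\item For every finite colouring of $\N$ there is $c\in\mathcal C$ such that $c_1x_1+\cdots+c_dx_d=0$ has a monochromatic solution.
\item There is $c\in\overline{\mathcal C}$ such that, at every place $\nu$, a non-empty set of the entries of $c_\nu$ has sum zero.
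\end{enumerate}}

When $\mathcal C$ has one element this is Rado's theorem. In general the zero-sum set may change with the place. Applied to convergent sequences, Theorem E shows that Rado's theorem is stable under perturbation. For instance, for every finite colouring of $\N$ there is $q$ such that $x+y=tz$ has a monochromatic solution for \emph{every} $t\in\Gamma_q$ with $|t-1|<1/q$. The number $q$ must depend on the colouring itself, since for $t\neq1,2$ this equation is not $24$-regular \cite{FK}.

\subsection{The main ideas of the proofs}

As in the key lemma of \cite{GHSWY}, we change one coordinate at a time. Suppose that all coordinates but the first are confined to given sets. We count the patterns with first coordinate $n$, at a large scale. By the inverse theorem for the Gowers norms, this count is a uniform limit of nilsequences outside a null set. So it is positive almost everywhere on a set $O$ of return times to an open subset of a nilmanifold. This step is a version at finite scales of the decomposition of correlation sequences in \cite{BHK,L}.

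We must then show that $O$ meets the set prescribed for the first coordinate. An additive structure such as $O$ is destroyed by most dilations. But polynomial orbits with rational coefficients are periodic, so they are fixed by all dilations congruent to $1$ modulo the period. We find a period $q$ such that $O$ contains many dilates of any finite subset of $\Gamma_q$ close to $1$. Local minimality puts a point of each dilate into the prescribed set. The multiplicative thickness of return time sets was studied by Glasscock, Koutsogiannis and Richter \cite{GKR} and by Glasscock \cite{Gl}. We need it for nilsequences which vary with the scale, and with the real and $p$-adic position of the dilate prescribed.

For Theorem D, the interiors of the sets $K_i$ cover a dense open subset of $\G$. Any finite Ramsey configuration can be translated into this subset. The monochromatic solution that it contains is then approximated by a rational one.

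\subsection{The organization of the paper}

Section 2 contains the preliminaries, and Section 3 proves two lemmas on nilsequences. Theorem A is proved in Section 4, Theorems B and C in Section 5, and Theorems D and E in Section 6. Section 7 records what the method leaves open.

\section{Preliminaries}

\subsection{Locally minimal points}

A positive rational lies in $\Gamma_q$ exactly when it lies in $1+q\Z_p$ for every $p\mid q$. Each $\Gamma_q$ is dense in $\R_{>0}$. By a \emph{basic} open subset of $\G$ we mean the product of an open interval and a coset of $\prod_{p\mid q}(1+q\Z_p)\times\prod_{p\nmid q}\Q_p^\times$, for some $q$. Countably many basic sets form a base of the topology.

\begin{lem}\label{exist}
Every multiplicative system has a locally minimal point. If $x$ is locally minimal, so is $tx$ for each $t\in G$.
\end{lem}

\begin{proof}
Since $X$ is compact and $\Gamma_q$ is dense in $\R_{>0}$, every non-empty closed $\Gamma_q$-invariant subset of $X\times\R_{>0}$ meets the compact set $X\times\{1\}$. By Zorn's lemma it contains a minimal one. So we may choose $M_1\supset M_2\supset\cdots$ with $M_m$ minimal for $\Gamma_{m!}$. By compactness some point $(x,1)$ lies in every $M_m$. The last assertion holds because $(y,s)\mapsto(ty,s)$ commutes with the action.
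\end{proof}

The following notion is related to syndeticity near zero \cite{HL}.

\begin{de}\label{locsyn}
A set $A\subset G$ is \emph{locally syndetic} if the following holds for $q=m!$ with $m$ sufficiently large. For all $a\in A$ and $\eta>0$ there are $\eta'>0$ and a finite set $F\subset\Gamma_q\cap(1-\eta,1+\eta)$ such that
$$Ft\cap A\ne\emptyset\quad\text{whenever } t\in a\Gamma_q \text{ and } |t-a|<\eta'.$$
\end{de}

Dilates of locally syndetic sets are locally syndetic.

\begin{lem}\label{return}
Let $x$ be locally minimal, $U\subset X$ open and $\Omega\subset\G$ basic. Then $A=\{t\in G\cap\Omega:tx\in U\}$ is locally syndetic.
\end{lem}

\begin{proof}
Take $q=m!$ so large that $\Gamma_q$ preserves the non-archimedean part of $\Omega$. Let $a\in A$ and $\eta>0$. Choose an open interval $J\ni a$ contained both in the real part of $\Omega$ and in $(a-a\eta,a+a\eta)$. The $\Gamma_q$-orbit closure $M$ of $(ax,a)$ is minimal and meets $U\times J$. So the compact set $M\cap(X\times\{a\})$ is covered by the open sets $f^{-1}(U\times J)$, with $f$ in a finite set $F\subset\Gamma_q$ satisfying $Fa\subset J$. These sets also cover $M\cap(X\times(a-\eta',a+\eta'))$ for some $\eta'>0$. Apply this to the points $(tx,t)$ with $t\in a\Gamma_q$.
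\end{proof}

\subsection{Nilsequences at a large scale}

We use an ultrapower and Loeb measure. Objects are standard unless we say otherwise. Fix an unlimited $N\in{}^*\N$ which is congruent to $1$ modulo every standard integer. Let $\mu$ be the Loeb measure on $\{v\in{}^*\Z^m:|v|=O(N)\}$ obtained by giving each point the weight $N^{-m}$. For such $v$ let
$$\iota(v)=\big(\st(v/N),\ (v\bmod q)_{q\in\N}\big)\in\R^m\times\widehat\Z^m .$$
Thus $\iota(v)$ is the standard part of $v/N$ at every place. The map $\iota$ sends $\mu$ to Haar measure.

A \emph{nilmanifold} is a quotient $Y=H/\Lambda$, where $H$ is a connected, simply connected nilpotent Lie group and $\Lambda$ is a lattice. Rationality refers to the $\Q$-span of $\log\Lambda$. A \emph{polynomial sequence} is a map $h:{}^*\Z^m\to{}^*H$ such that $\log h$ is a polynomial of standard degree with coefficients in ${}^*\Lie H$. A \emph{nilsequence} is a function $v\mapsto F(\st(h(v)\Lambda))$ with $F:Y\to\R$ continuous.

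A continuous function of finitely many nilsequences is a nilsequence. Using tori, one sees that periodic functions are nilsequences. So are continuous functions of $\st(v/N)$ on any box $|v|\le CN$.

We will use the following remark several times. Let $W\subset Y$ be a compact orbit of a connected closed subgroup $M$. As the action of $H$ is locally free, a one-parameter subgroup with an orbit in $W$ lies in $M$. In particular $M$ is the identity component of the stabilizer of $W$. Hence
\begin{equation}\label{stab}
\text{a continuous path in $H$ which starts at $e$ and preserves $W$ lies in $M$.}
\end{equation}

The next theorem is the limit form of the factorization theorem of Green and Tao \cite{GT12}; see also \cite[Appendix D]{GTZ}. We include the deduction.

\begin{thm}\label{equi}
Let $h$ be a polynomial sequence and $y(v)=\st(h(v)\Lambda)$. There are a connected rational subgroup $M\subset H$, a continuous map $\ep:\R^m\to H$, an integer $Q$, and rational elements $\gamma_c$ for $c\in(\Z/Q\Z)^m$, such that the sets $Y_{\sigma,c}=\ep(\sigma)M\gamma_c\Lambda/\Lambda$ have the following properties.
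\begin{enumerate}
\item Given $\iota(v)=(\sigma,z)$, the conditional law of $y(v)$ is the Haar measure of $Y_{\sigma,z\bmod Q}$.
\item If $R$ is a multiple of $Q$, then for all $\sigma\in\R^m$ and $c\in\Z^m$,
$$Y_{\sigma,c}=\{y(v):\ \st(v/N)=\sigma,\ v\equiv c \pmod R\}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Call a polynomial \emph{smooth} if it is a polynomial in $v/N$ with limited coefficients. Call it \emph{rational} if its coefficients have a common standard denominator. We apply these terms to a polynomial sequence through its logarithm, written in a rational basis. Both classes of sequences are groups, by the Baker--Campbell--Hausdorff formula.

Write $h=h_0h_1\gamma$, where $h_0$ is smooth, $\gamma$ is rational, and $h_1$ takes values in a connected rational subgroup $M$ of the least possible dimension. By \cite[Lemmas A.11 and A.12]{GT12}, $\gamma(v)\Lambda=\gamma_{v\bmod Q}\Lambda$ for some $Q$ and some rational $\gamma_c$. Put $\ep(\sigma)=\st h_0(\sigma N)$. Then $y(v)\in Y_{\st(v/N),v\bmod Q}$ for every $v$.

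Suppose that (1) fails. Then $h_1$ is not equidistributed in some $M/(M\cap\gamma_c\Lambda\gamma_c^{-1})$, when restricted to a suitable residue class in a cube of side comparable to $N$. The quantitative Leibman theorem \cite[Theorem 8.6]{GT12} gives a non-zero rational homomorphism $\theta:M\to\R$ such that $\theta\circ h_1=\alpha+\beta$, with $\alpha$ smooth and $\beta$ rational. Choose a rational $Z\in\Lie M$ with $\theta(\exp Z)=1$. Then $h_1=\exp(\alpha Z)\,h_2\exp(\beta Z)$, where $h_2$ takes values in $\ker\theta$. This contradicts the choice of $M$, and proves (1).

The remaining inclusion in (2) follows from (1), the continuity of $\ep$, and countable saturation.
\end{proof}

\subsection{Counting linear patterns}\label{count}

Let $\psi_1,\ldots,\psi_d$ be pairwise independent integral linear forms in $m$ variables. Let $\rho\ge0$ be continuous and compactly supported on $\R^m$, with $|\psi_j|<C$ on its support. For bounded measurable functions on $I=\{n\in{}^*\Z:|n|\le CN\}$ put
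$$\T(f_1,\ldots,f_d)=\int\rho(\st(v/N))\prod_{j=1}^df_j(\psi_j(v))\,d\mu(v).$$
For $i\ne j$, prescribing $\psi_i(v)$ and $\psi_j(v)$ leaves $O(N^{m-2})$ choices of $v$. So there is a constant $C'$ such that
\begin{equation}\label{two}
|\T(f_1,\ldots,f_d)|\le C'\|f_i\|_1\|f_j\|_1\qquad\text{if } i\neq j \text{ and all } |f_l|\le1 .
\end{equation}

\begin{thm}\label{gtz}
If some $f_j$ is orthogonal on $I$ to all nilsequences, then $\T(f_1,\ldots,f_d)=0$.
\end{thm}

\begin{proof}
Pass to bounded internal liftings. By the inverse theorem of Green, Tao and Ziegler \cite[Theorem 1.3]{GTZ}, a bounded function whose Gowers norm of some order is not infinitesimal correlates with a nilsequence. So all Gowers norms of $f_j$ are infinitesimal. By the generalized von Neumann theorem \cite[Lemma 4.4 and Proposition 7.1]{GT10}, the average of $\prod_lf_l(\psi_l(v))$ is then infinitesimal on every box of side comparable to $N$. Finally, approximate $\rho$ uniformly by step functions.
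\end{proof}

\section{The main tools used in proving Theorem A}

\subsection{Averages along fibres}

\begin{lem}\label{fibre}
Let $\Phi(t,n)$ be a nilsequence on ${}^*\Z\times{}^*\Z^{m-1}$, and let $C>0$. Then
$$D(t)=\int_{|n|\le CN}\Phi(t,n)\,d\mu(n)$$
agrees with a nilsequence for almost every $t$ with $|t|\le CN$.
\end{lem}

\begin{proof}
Write $\Phi=F(y(t,n))$, where $y(t,n)=\st(h(t,n)\Lambda)\in Y$. Apply Theorem \ref{equi} to
$$(t,n,n')\longmapsto(h(t,n),h(t,n'))\in{}^*(H\times H),$$
and let $Q$ be the period. It suffices to treat $t$ in one class modulo $Q$, and the part $D_c$ of the integral in which $n\equiv c$. From now on $t$ lies in this class and $n\equiv n'\equiv c$. We write $\tau,\beta,\beta'$ for the standard parts of $t/N,n/N,n'/N$.

Given $(\tau,\beta,\beta')$, the pair $(y(t,n),y(t,n'))$ ranges over the set $(\ep_1,\ep_2)W$ and has its Haar measure as law. Here $W$ is a compact orbit of a connected group $M\subset H\times H$, and $\ep_1,\ep_2$ are continuous functions of $(\tau,\beta,\beta')$. After translating $W$ and conjugating $M$, we may assume that $\ep_1=\ep_2=e$ at $(0,0,0)$. By Theorem \ref{equi}(2),
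\begin{equation}\label{marg}
\ep_1W_1=Y(\tau,\beta),\qquad \ep_2W_1=Y(\tau,\beta'),
\end{equation}
where $Y(\tau,\beta)$ is the set of values of $y(t,n)$ at the position $(\tau,\beta)$, and $W_1=Y(0,0)$ is the image of $W$ under either projection. The two projections of $M$ have the common orbit $W_1$, so they are the same group $M_1$.

\medskip
\noindent{\bf Step 1.} {\em There is a connected normal subgroup $L$ of $M_1$ such that}
$$W=\{(y,y'):\ y\in W_1,\ y'\in Ly\}.$$

Let $\lambda$ be the Haar measure of $W$, with marginal $\lambda_1$, and let $\phi\ge0$ be continuous on $Y$. Average $\phi(y(t,n))\phi(y(t,n'))$ over $|t|,|n|,|n'|\le\eta N$, apply the Cauchy--Schwarz inequality in $t$, and let $\eta\to0$. This gives
$$\int\phi\otimes\phi\,d\lambda\ge\Big(\int\phi\,d\lambda_1\Big)^2.$$
Hence $W$ contains the diagonal of $W_1$, and so $M$ contains the diagonal $\Delta$ of $M_1$. Therefore $M=(\{e\}\times L)\Delta$, where $L=\{l:(e,l)\in M\}$. The group $L$ is normal in $M_1$, and it is connected because it is a continuous image of $M$. Since $W$ is the orbit of a diagonal point, Step 1 follows.

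\medskip
\noindent{\bf Step 2.} {\em We may replace $F$ by its averages along the orbits of the conjugates of $L$.}

By \eqref{marg} and \eqref{stab}, changing $\beta$ multiplies $\ep_2$ on the right by an element of $M_1$. So $L(\tau,\beta')=\ep_2L\ep_2^{-1}$ does not depend on $\beta$. For $y\in Y(\tau,\beta)$, let $\overline F(\tau,\beta,y)$ be the average of $F$ over the compact orbit $L(\tau,\beta)y$. The Haar measure of $Ly$ depends $M_1$-equivariantly, and hence continuously, on $y\in W_1$. So $\overline F$ is continuous. Put
$$R(t,n)=F(y(t,n))-\overline F(\tau,\beta,y(t,n)).$$
Condition on $\tau,\beta,\beta'$ and $y(t,n)$. By Step 1, the point $y(t,n')$ is then uniformly distributed on a single orbit of $L(\tau,\beta')$. Thus $R(t,n')$ has conditional mean zero, while $R(t,n)$ is determined. It follows that
$$\int\Big(\int R(t,n)\,d\mu(n)\Big)^2d\mu(t)=\int R(t,n)R(t,n')\,d\mu(t,n,n')=0 .$$
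So $D_c(t)=\int\overline F(\tau,\beta',y(t,n'))\,d\mu(n')$ for almost every $t$.

\medskip
\noindent{\bf Step 3.} {\em One sample determines the integral.}

Fix a standard $n_0\equiv c$. By Step 1, for all $t$ and $n'$,
$$L(\tau,\beta')\,y(t,n')=\ep_2L\ep_1^{-1}y(t,n_0),$$
where $\ep_1,\ep_2$ are evaluated at $(\tau,0,\beta')$. Hence $\overline F(\tau,\beta',y(t,n'))$ is a continuous function of $(\tau,\beta',y(t,n_0))$. Integrating over $\beta'$, we see that $D_c(t)$ is almost everywhere a continuous function of $(\tau,y(t,n_0))$. This function is defined on a closed subset of $[-C,C]\times Y$. Extending it by Tietze's theorem gives a nilsequence.
\end{proof}

\subsection{A closing lemma}

\begin{lem}\label{closing}
Let $D$ be a nilsequence on ${}^*\Z$ and let $A\subset G$ be locally syndetic. Suppose that $D(n_0)>0$ for some $n_0$ with $\iota(n_0)\in\overline A$. Then for every $\eta_0>0$,
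$$\mu\{n:\ D(n)>0,\ n/N\in{}^*\!A,\ |n-n_0|<\eta_0N\}>0 .$$
\end{lem}

\begin{proof}
We have $\{D>0\}=\{n:\st(g(n)\Lambda)\in W\}$ for a polynomial sequence $g$ and an open set $W\subset Y=H/\Lambda$. Write $g(0)=u\gamma$ with $u$ limited and $\gamma\in{}^*\Lambda$. Replacing $g$ by $u^{-1}g\gamma^{-1}$ and translating $W$, we may assume that $g(0)=e$.

\medskip
\noindent{\bf Step 1.} {\em The sequence of dilates of $g$.}

Let $\ell\ge1$ bound the degree of $\log g$, and let $\mathfrak h_i$ be the $\lceil i/\ell\rceil$-th term of the lower central series of $\Lie H$. The maps
$$\xi:\R\to H,\qquad \xi(k)=\exp\Big(\sum_{i\ge1}k^iZ_i\Big),\quad Z_i\in\mathfrak h_i,$$
form a connected, simply connected nilpotent Lie group $\widetilde H$ under pointwise multiplication. Those with $\xi(\Z)\subset\Lambda$ form a lattice $\widetilde\Lambda$. (This is the Hall--Petresco nilmanifold of the filtration, restricted to sequences with $\xi(0)=e$.)

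For $k\in\N$, evaluation at $k$ gives a continuous map $\ev_k:\widetilde H/\widetilde\Lambda\to Y$. For real $b>0$, the formula $(\delta_b\xi)(k)=\xi(bk)$ defines an automorphism $\delta_b$ of $\widetilde H$. If $b\in\N$, then $\delta_b\widetilde\Lambda\subset\widetilde\Lambda$.

Let $\widetilde g(s)$ be the map $k\mapsto g(ks)$. Then $\widetilde g$ is a polynomial sequence in $\widetilde H$. Put $\widetilde y(s)=\st(\widetilde g(s)\widetilde\Lambda)$, so that
\begin{equation}\label{dil}
\ev_k\widetilde y(s)=\st(g(ks)\Lambda),\qquad \delta_b\widetilde y(s)=\widetilde y(bs)\qquad(k,b\in\N).
\end{equation}
Apply Theorem \ref{equi} to $\widetilde g$, obtaining $M,\ep,Q,\gamma_c$ and the sets $Y_{\sigma,c}$. Since $\widetilde g(0)=e$, the identity coset lies in $Y_{0,0}$. So $\ep(0)M$ contains a rational element $\theta$ with $\theta\gamma_0\in\widetilde\Lambda$. Replace $\ep$, $M$, $\gamma_c$ by $\ep\,\ep(0)^{-1}$, $\theta M\theta^{-1}$, $\theta\gamma_c$. The sets $Y_{\sigma,c}$ do not change, and now $\ep(0)=e$ and $Y_{0,0}=M\widetilde\Lambda/\widetilde\Lambda$.

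\medskip
\noindent{\bf Step 2.} {\em For all $b\in\N$ and $\sigma\in\R$,}
\begin{equation}\label{scale}
\ep(\sigma/b)M=\delta_{1/b}(\ep(\sigma))\,M .
\end{equation}

By \eqref{dil} and Theorem \ref{equi}(2), used with the moduli $Q$ and $bQ$, we have $\delta_bY_{\sigma/b,0}=Y_{\sigma,0}$. At $\sigma=0$ this gives $\delta_bM\subset M$, and equality follows by dimension. For general $\sigma$ it then says that $\ep(\sigma)^{-1}\delta_b(\ep(\sigma/b))$ preserves $Y_{0,0}$. By \eqref{stab} this element lies in $M$. Applying $\delta_{1/b}$ gives \eqref{scale}.

\medskip
\noindent{\bf Step 3.} {\em The choice of a periodic point and of a finite set.}

Let $\tau=\st(n_0/N)>0$ and $c=n_0\bmod Q$. The point $\widetilde y(n_0)$ lies in $Y_{\tau,c}$, and $\ev_1\widetilde y(n_0)\in W$. Rational elements are dense in $M\gamma_c$. So there are a rational $\xi\in M\gamma_c$ and $\eta>0$ such that
\begin{equation}\label{inW}
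\ep(\sigma)(\kappa)\,\xi(1)\Lambda\in W\qquad\text{whenever } |\sigma-\tau|<\eta,\ |\kappa-1|<\eta .
\end{equation}
We take $\eta$ so small that $|\kappa\sigma-\tau|<\eta_0/2$ whenever $|\sigma-\tau|<2\eta$ and $|\kappa-1|<\eta$.

As $\xi$ is rational, $k\mapsto\xi(k)\Lambda$ is periodic on $\Z$ \cite[Lemma A.12]{GT12}. Choose a factorial $q$ which is divisible by this period and by $Q$, and is large enough for Definition \ref{locsyn}. Since $\iota(n_0)\in\overline A$, there is $a\in A$ such that $|a-\tau|<\eta$ and $a\equiv\iota(n_0)_p\pmod{q\Z_p}$ for all $p\mid q$. Take $F$ and $\eta'<\eta$ from Definition \ref{locsyn}. Using a common denominator, write
$$F=\{k/b:k\in K\},\qquad b\equiv k\equiv1\pmod q\quad\text{for all } k\in K.$$

\medskip
\noindent{\bf Step 4.} {\em Many dilates of $F$ lie in $\{D>0\}$.}

By \eqref{scale}, the point $y=\delta_{1/b}(\ep(a))\,\xi\widetilde\Lambda$ lies in $Y_{a/b,c}$. For $k\in K$, periodicity and \eqref{inW} give
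$$\ev_ky=\ep(a)(k/b)\,\xi(k)\Lambda=\ep(a)(k/b)\,\xi(1)\Lambda\in W .$$
Choose $z\in\widehat\Z$ with $z_p=a/b$ for $p\mid q$. Then $z\equiv c\pmod Q$. By Theorem \ref{equi}(1), the point $((a/b,z),y)$ lies in the support of the law of $(\iota(s),\widetilde y(s))$. So there is a set $E$ of positive measure such that every $s\in E$ satisfies
$$bs/N\in{}^*(a\Gamma_q),\qquad |bs/N-a|<\eta',\qquad \ev_k\widetilde y(s)\in W\ \text{ for all } k\in K.$$
Let $s\in E$. By \eqref{dil}, $D(ks)>0$ for all $k\in K$, and $|ks-n_0|<\eta_0N$ by the choice of $\eta$. By the transfer of Definition \ref{locsyn}, applied to $t=bs/N$, some $k\in K$ has $ks/N\in{}^*\!A$. One value of $k$ serves for a set of $s$ of positive measure. The map $s\mapsto ks$ is internal and injective, so the image of this set has the same measure. This proves the lemma.
\end{proof}

\section{Proof of Theorem A}

\subsection{A key theorem}

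\begin{thm}\label{key}
Let $V\subset\Q^d$ have finite complexity, and let $A_1,\ldots,A_d\subset G$ be locally syndetic. Suppose that $V$ does not meet $A_1\times\cdots\times A_d$. Then $\overline{A_1}\times\cdots\times\overline{A_d}$ meets $V\otimes\A$ in a null set, and meets $\overline{V_+}$ in a nowhere dense set.
\end{thm}

\begin{proof}
Let $(\psi_1,\ldots,\psi_d):\Q^m\to V$ be a linear isomorphism, and suppose that
$$\{v\in\A^m:\ \psi_j(v)\in\overline{A_j}\text{ for all } j\}$$
has positive measure. After dilating the forms and the sets, we may assume that each $\psi_j$ is a primitive integral form, and that this set meets $\R^m\times\widehat\Z^m$ in positive measure. Put
$$E_j=\{n:\iota(n)\in\overline{A_j}\},\qquad B_j=\{n:n/N\in{}^*\!A_j\}.$$
Since $\iota$ sends $\mu$ to Haar measure, we can choose $\rho$ and $C$ as in Subsection \ref{count} so that $\T(1_{E_1},\ldots,1_{E_d})>0$. We intersect all sets with $I$.

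\medskip
\noindent{\bf Claim:} {\em Let $f_2,\ldots,f_d$ be measurable with values in $[0,1]$. If $\T(1_{E_1},f_2,\ldots,f_d)>0$, then $\T(1_{B_1},f_2,\ldots,f_d)>0$.}

\medskip
\noindent{\em Proof of Claim.} Choose $\eta>0$ with $\T(1_{E_1},f_2,\ldots,f_d)>3\eta\,\mu(E_1)$. By Theorem \ref{gtz}, we may replace each $f_j$ by its conditional expectation on the $\sigma$-algebra generated by all nilsequences. This can be approximated in $L^1$ by nilsequences $\phi_j$ with values in $[0,1]$. By \eqref{two}, we can arrange that
$$|\T(1_E,f_2,\ldots,f_d)-\T(1_E,\phi_2,\ldots,\phi_d)|\le\eta\,\mu(E)$$
for \emph{every} measurable $E\subset I$.

As $\psi_1$ is primitive, a unimodular change of variables makes it the first coordinate. Apply Lemma \ref{fibre} to $\rho(\st(v/N))\prod_{j\ge2}\phi_j(\psi_j(v))$, on a box containing the support of $\rho$. We obtain a nilsequence $D$ such that
\begin{equation}\label{approx}
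\Big|\T(1_E,f_2,\ldots,f_d)-\int_ED\,d\mu\Big|\le\eta\,\mu(E)\qquad\text{for every measurable } E\subset I.
\end{equation}
With $E=E_1$ this gives $\int_{E_1}D\,d\mu>2\eta\,\mu(E_1)$. So $D(n_0)>2\eta$ for some $n_0\in E_1$ with $\st(n_0/N)<C$. By Lemma \ref{closing}, applied to $D-2\eta$, the set $E=B_1\cap\{D>2\eta\}$ has positive measure. By \eqref{approx},
$$\T(1_{B_1},f_2,\ldots,f_d)\ge\T(1_E,f_2,\ldots,f_d)\ge\eta\,\mu(E)>0 .$$
This proves the Claim.

\medskip
The Claim holds in each coordinate. Applying it $d$ times gives $\T(1_{B_1},\ldots,1_{B_d})>0$. So there is $v$ with $\psi_j(v/N)\in{}^*\!A_j$ for all $j$. By transfer, $V$ meets $A_1\times\cdots\times A_d$. This contradiction proves the first assertion.

By weak approximation, $\overline{V_+}=\G^d\cap\prod_\nu(V\otimes\Q_\nu)$. A non-empty open subset of this space contains one defined by conditions at finitely many places. Almost every point of $V\otimes\A$ has no zero coordinate at any place. So the open subset meets $V\otimes\A$ in positive measure. Hence the closed set in the statement has empty interior in $\overline{V_+}$.
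\end{proof}

\subsection{Proof of Theorem A}

The first assertion follows from Lemma \ref{exist}. Fix a countable base of $\G\times X$ consisting of sets $\Omega\times U$ with $\Omega$ basic. Consider a product $P=\prod_j(\Omega_j\times U_j)$ of such sets which does not meet $L_V$. The sets
$$A_j=\{t\in G\cap\Omega_j:\ tx\in U_j\}$$
are locally syndetic by Lemma \ref{return}, and their product does not meet $V$. By Theorem \ref{key}, the closed set $Z_P=\overline{V_+}\cap\prod_j\overline{A_j}$ is nowhere dense in $\overline{V_+}$. By Baire's theorem, the complement of the union of the sets $Z_P$ is a dense $G_\delta$ set.

Let $a$ lie in this complement, and let $(a_j,y_j)\in X^*$ for $1\le j\le d$. If the tuple $((a_j,y_j))_j$ is not in $L_V$, then it lies in some $P$ as above. The definition of $X^*$ then gives $a_j\in\overline{A_j}$ for all $j$. So $a\in Z_P$, a contradiction. \qed

\section{Proofs of Theorems B and C}

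\subsection{Proof of Theorem B}

Let $x\in X$, and let $U_1,\ldots,U_d$ be non-empty open sets. By total minimality, $x$ is locally minimal. So the sets $A_j=\{t\in G:tx\in U_j\}$ are locally syndetic. For all $a\in G$ and $q\in\N$, the $\Gamma_q$-orbit of $(ax,a)$ is dense in $X\times\R_{>0}$. Hence $A_j$ meets every non-empty basic set, that is, $\overline{A_j}=\G$. Since $V_+\ne\emptyset$, Theorem \ref{key} shows that $V$ meets $A_1\times\cdots\times A_d$. \qed

\subsection{Proof of Theorem C}

Choose $\chi:\N\to\{1,\ldots,r\}$ with $n\in C_{\chi(n)}$. Let $G$ act on $\{1,\ldots,r\}^G$ by $(ty)(s)=y(ts)$. Let $X$ be the set of $y$ with the following property: for each finite $F\subset G$ there is $n\in G$ such that $nF\subset\N$ and $y(s)=\chi(ns)$ for all $s\in F$. Then $X$ is closed and invariant. It is non-empty, since it contains every limit point of the maps $s\mapsto\chi(m!\,s)$ as $m\to\infty$.

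Let $x\in X$ be locally minimal, and put $A_i=x^{-1}(i)$ and $K_i=\overline{A_i}$. The sets $K_i$ cover $\G$, because $G$ is dense. The sets $A_i$ are locally syndetic by Lemma \ref{return}. If $V$ meets $A_{i_1}\times\cdots\times A_{i_d}$, then after a dilation it meets $C_{i_1}\times\cdots\times C_{i_d}$. The theorem now follows from Theorem \ref{key}. \qed

\section{Proofs of Theorems D and E}

\subsection{Proof of Theorem D}

If $S$ is $r$-regular over $\N$, then $\overline S$ is $r$-regular over $\G$, by restriction of colourings.

Conversely, let $\overline S$ be $r$-regular over $\G$. By Tychonoff's theorem it is $r$-regular over some finite set $E\subset\G$. Let $\N=C_1\cup\cdots\cup C_r$, and take $K_1,\ldots,K_r$ from Theorem C. These finitely many closed sets cover $\G$, so the union $O$ of their interiors is open and dense. Hence there is $u\in\bigcap_{e\in E}e^{-1}O$.

Colour each $e\in E$ by an index $i$ with $ue\in\operatorname{int}K_i$. We obtain $a\in\overline S$ and $i$ such that $ua\in(\operatorname{int}K_i)^d$. The set $\overline S$ is invariant under dilation by $G$, and so under dilation by $\G$. Thus the open set $(\operatorname{int}K_i)^d$ meets $\overline S$, and therefore meets one of the sets $V_+\subset S$. So $K_i^d\cap\overline{V_+}$ has non-empty interior in $\overline{V_+}$. By Theorem C, $V$ meets $C_i^d$. \qed

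\begin{cor}\label{quadric}
Let $P$ be a non-degenerate rational quadratic form in $d\ge5$ variables which vanishes on a two-dimensional rational subspace. Then the equation $P=0$ is $r$-regular over $\N$ if and only if it is $r$-regular over $\G$.
\end{cor}

\begin{proof}
Let $S$ be the union of the sets $V_+$ over all rational planes $V$ of finite complexity on which $P$ vanishes. It suffices to show that $\overline S$ contains every $a\in\G^d$ with $P(a)=0$.

Fix a rational plane $V_0$ on which $P$ vanishes, and $0\ne w\in V_0$. By Witt's theorem, $a_\nu=g_\nu w$ with $g_\nu\in SO_P(\Q_\nu)$. A plane has finite complexity exactly when all its Pl\"ucker coordinates are non-zero. The group $SO_P$ is connected and acts irreducibly on $\bigwedge^2\Q^d$. So $gV_0$ has finite complexity for $g$ in a dense Zariski open set. By weak approximation in $SO_P$, there are rational points $g$ of this set arbitrarily close to $(g_\nu)_\nu$. The points $gw$ then lie in $S$ and approach $a$.
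\end{proof}

\subsection{The columns condition at every place}

A subspace $W\subset\Q_\nu^d$ satisfies the \emph{columns condition} if there are a partition $I_1,\ldots,I_m$ of $\{1,\ldots,d\}$ and vectors $w^1,\ldots,w^m\in W$ such that $w^l$ equals $1$ on $I_l$ and $0$ on $I_{l+1}\cup\cdots\cup I_m$. The proof below is the usual derivation of Deuber's theorem \cite{D} from the Hales--Jewett theorem, carried out over a product of fields.

\begin{prop}\label{columns}
For each place $\nu$ let $W_\nu\subset\Q_\nu^d$ satisfy the columns condition. Then $\G^d\cap\prod_\nu W_\nu$ is partition regular over $\G$.
\end{prop}

\begin{proof}
A product of two partition regular sets is partition regular. Indeed, choose a finite set $E$ over which the first factor is $r$-regular, and colour a point $g$ of the second factor by the induced colouring of $E\times\{g\}$. There are only finitely many ordered partitions of $\{1,\ldots,d\}$. So it suffices to treat a set $\Sigma$ of places at which the partition is the same.

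Let $\mathcal R=\prod_{\nu\in\Sigma}\Q_\nu$, and regard the $w^l$ as vectors in $\mathcal R^d$. Let $T\subset\mathcal R$ consist of $0$ and their entries. A linear form over $\mathcal R$ in ordered variables is \emph{monic} if its first non-zero coefficient is $1$.

\medskip
\noindent{\bf Claim:} {\em For all $k$ and $r$ there is a finite set $E$ of monic forms such that, for every $r$-colouring of $E$, there are forms $Y_1,\ldots,Y_k$ for which each set $Y_l+TY_{l+1}+\cdots+TY_k$ is a monochromatic subset of $E$.}

\medskip
For $k=1$ take a single variable. Let $E$ work for $k-1$, and let $\mathcal A$ be the finite set of sums of $k-1$ elements of $TE$. Take a new first variable $X_0$, followed by $n$ copies of the variables of $E$. Write $\alpha^{(i)}$ for the form $\alpha$ in the $i$-th copy, and $\alpha^J=\sum_{i\in J}\alpha^{(i)}$. Let $E'$ consist of the forms $X_0+\sum_i\alpha_i^{(i)}$ with $\alpha_i\in\mathcal A$, and the forms $\alpha^J$ with $\alpha\in E$ and $J\ne\emptyset$. All of them are monic.

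Colour $E'$ with $r$ colours. If $n$ is large, the Hales--Jewett theorem gives a form $Y_1$ and $J\ne\emptyset$ such that $\{Y_1+\alpha^J:\alpha\in\mathcal A\}$ is a monochromatic subset of $E'$. Colour $\alpha\in E$ by the colour of $\alpha^J$, and apply the inductive hypothesis. The images of the resulting forms under $\alpha\mapsto\alpha^J$ serve as $Y_2,\ldots,Y_k$. This proves the Claim.

\medskip
Take $k=rm$. Give the variables values in $\mathcal R$ so that every form in $E$ is non-zero at each place of $\Sigma$, and positive at the real place if it belongs to $\Sigma$. This can be done place by place, since the forms are monic. A colouring of the resulting values induces a colouring of $E$. Among the $k$ sets in the Claim, $m$ have the same colour. Let $y_1,\ldots,y_m$ be the values of the corresponding forms $Y_l$, in order. Then $\sum_ly_lw^l$ is a monochromatic point of $\prod_{\nu\in\Sigma}W_\nu$.
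\end{proof}

Combining this with Theorem D, we obtain the following.

\begin{cor}\label{local-rado}
Let $S$ be as in Theorem D. Suppose that $\overline S$ contains $\G^d\cap\prod_\nu W_\nu$, where each $W_\nu$ satisfies the columns condition. Then $S$ is partition regular over $\N$.
\end{cor}

\begin{exam}
The polynomial $P(t)=(t^2-13)(t^2-17)(t^2-221)$ has a root $t_\nu$ in every $\Q_\nu$. It takes none of the values $0,\pm1$ on $\Q$. For rational $t\neq0$ let $V_t\subset\Q^6$ be defined by
$$x+y=(1+P(t))z,\qquad u-v=tw .$$
Each $V_t$ has finite complexity, and none is partition regular. Letting $t$ tend to $(t_\nu)_\nu$, we see that Corollary \ref{local-rado} applies with $W_\nu=\{x+y=z,\ u-v=t_\nu w\}$. So the equation
$$(x+y-z)\,w^6=z\prod_{c\in\{13,17,221\}}\big((u-v)^2-cw^2\big)$$
is partition regular over $\N$.
\end{exam}

\subsection{Proof of Theorem E}

For $c\in\mathcal C$ let $V_c$ be the hyperplane $\sum_jc_jx_j=0$. It has finite complexity, since $d\ge3$ and no $c_j$ is zero. Let $S=\bigcup_{c\in\mathcal C}(V_c)_+$.

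Assume (2), and let $c^{(n)}\in\mathcal C$ tend to $c$. Let $W_\nu$ be the hyperplane defined by $c_\nu$, and let $I_1$ index a zero-sum set of its entries. Then $W_\nu$ contains the indicator vector of $I_1$. It also contains a vector equal to $1$ outside $I_1$, because the entries of $c_\nu$ are non-zero. So $W_\nu$ satisfies the columns condition.

Let $a\in\G^d\cap\prod_\nu W_\nu$. Choose $a_j^{(n)}\in G$ tending to $a_j$ for $j\ge2$, and solve the equation with coefficients $c^{(n)}$ for $a_1^{(n)}$. Then $a_1^{(n)}\to a_1$, so $a^{(n)}\in S$ for large $n$. Thus $a\in\overline S$, and Corollary \ref{local-rado} gives (1).

Now assume that (2) fails, and let $c\in\overline{\mathcal C}$. There is a place $\nu$ at which no non-empty set of the entries of $c_\nu$ has sum zero. For each $\eta>0$ there is a finite colouring of $\Q_\nu^\times$ in which any two elements $s,t$ of one colour with $|s|_\nu\le|t|_\nu$ satisfy
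$$|s/t-1|_\nu<\eta\quad\text{or}\quad|s/t|_\nu<\eta .$$
To obtain it, take $\lambda\in\Q_\nu^\times$ with $|\lambda|_\nu$ small, and partition the compact group $\Q_\nu^\times/\lambda^\Z$ into small pieces.

Suppose that an equation whose coefficients are within $\eta$ of $c_\nu$ has a monochromatic solution. Divide the solution by a coordinate of largest absolute value. We find a non-empty set of entries of $c_\nu$ whose sum is $O(\eta)$, which is impossible for small $\eta$. So one finite colouring avoids all equations in a neighbourhood of $c$. Finitely many such neighbourhoods cover the compact set $\overline{\mathcal C}$. The product of the corresponding colourings shows that (1) fails. \qed

\section{Some conjectures}

Theorem C uses all places at once. For a single subspace we expect that finitely many are enough, but we have not proved this.

\begin{conj}
If $V$ has finite complexity and is not $r$-regular over $\N$, then this is witnessed by an $r$-colouring pulled back from $\R_{>0}\times\prod_{p\le q}\Q_p^\times$, for some $q$, which is locally constant outside a closed null set.
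\end{conj}

Theorem D transfers a problem from $\N$ to $\G$. We have solved the problem over $\G$ only in the setting of Proposition \ref{columns} and Theorem E. In particular, we do not know whether regularity at each separate place is enough.

\begin{conj}
A quadratic form as in Corollary \ref{quadric} is partition regular over $\N$ if it is partition regular over $\R_{>0}$ and over every $\Q_p^\times$.
\end{conj}

Finally, the locally minimal points of a minimal system are dense, but our argument does not make them residual. It remains open whether the conclusion of Theorem A holds for a residual set of points in every minimal multiplicative system.

\begin{thebibliography}{99}

\bibitem{AFG} B. Alexeev, J. Fox and R. Graham, \emph{On minimal colorings without monochromatic solutions to a linear equation}, Integers 7(2) (2007).

\bibitem{Al} A. \'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, arXiv:2605.02304.

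\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. 160 (2005).

\bibitem{CLP} S. Chow, S. Lindqvist and S. Prendiville, \emph{Rado's criterion over squares and higher powers}, J. Eur. Math. Soc. 23 (2021).

\bibitem{D} W. Deuber, \emph{Partitionen und lineare Gleichungssysteme}, Math. Z. 133 (1973).

\bibitem{FK} J. Fox and D. Kleitman, \emph{On Rado's boundedness conjecture}, J. Combin. Theory Ser. A 113 (2006).

\bibitem{Fr} N. Frantzikinakis, \emph{Decomposition results for multiplicative actions and applications}, arXiv:2503.15175.

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. 30 (2017).

\bibitem{G94} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. 64 (1994).

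\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, arXiv:2006.12385.

\bibitem{Gl} D. Glasscock, \emph{Simultaneous approximation in nilsystems and the multiplicative thickness of return-time sets}, Adv. Math. (2024).

\bibitem{GKR} D. Glasscock, A. Koutsogiannis and F. K. Richter, \emph{Multiplicative combinatorial properties of return time sets in minimal dynamical systems}, arXiv:1809.08702.

\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).

\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012); erratum, 179 (2014).

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012).

\bibitem{HL} N. Hindman and I. Leader, \emph{The semigroup of ultrafilters near $0$}, Semigroup Forum 59 (1999).

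\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{L} A. Leibman, \emph{Nilsequences, null-sequences, and multiple correlation sequences}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem{OQY} K. Ouyang, J. Qiu and X. Ye, \emph{Connectedness of polynomial diagonal orbit closures for minimal nilrotations and applications}, arXiv:2608.22508.

\bibitem{Q} J. Qiu, \emph{Polynomial orbits in totally minimal systems}, Adv. Math. 432 (2023).

\bibitem{R} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933).

\bibitem{Z} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. 20 (2007).

\end{thebibliography}

\end{document}
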